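\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\zset}{\mathbb{Z}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\wght}[1]{\zset_+^{V(#1)}}

\title{The ratio 9/8 for the weighted chromatic number\\ of triangle-free hexagonal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is hexagonal if it is a finite induced subgraph of the triangular lattice. McDiarmid and Reed asked in 2000 whether the weighted chromatic number of such a graph is asymptotically at most $9/8$ times its weighted clique number $\omega$. The best ratios known were $4/3$ in general and $7/6$ in the absence of triangles.

We answer the question for triangle-free graphs: $\frac98\omega+O(\omega^{3/4})$ colors suffice, and $9/8$ is best possible. The main step is to show that these graphs have fractional chromatic number at most $9/4$.

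From this we deduce that every hexagonal graph can be colored with $\frac{169}{128}\omega+O(\omega^{3/4})$ colors. This does not reach $9/8$, but it is to our knowledge the first general bound with a ratio below $4/3$.
\end{abstract}

\section{Introduction}
Apart from the lattice defined below, all graphs are finite, simple and undirected.

Let $G$ be a graph and $c\in\wght{G}$. The \emph{weighted chromatic number} $\chi(G,c)$ is the least number of stable sets, with repetitions allowed, needed to cover each vertex $v$ at least $c_v$ times. Allowing non-negative real multiplicities gives the \emph{weighted fractional chromatic number} $\chi_f(G,c)$, written $\chi_f(G)$ when all weights are 1. If $\omega(G,c)$ denotes the largest weight of a clique, then
\[ \omega(G,c)\leq\chi_f(G,c)\leq\chi(G,c). \]

Put $\zeta=e^{i\pi/3}$. The \emph{triangular lattice} is the graph on the points $a+b\zeta$ (for $a,b\in\zset$) in which two points are adjacent when they are at distance 1. Its finite induced subgraphs are called \emph{hexagonal}. Their weighted colorings are the basic model for assigning frequencies in a cellular network.

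\begin{thm}[McDiarmid, Reed \cite{MR}]\label{thm-mr}
Every hexagonal graph $G$ and every $c\in\wght{G}$ satisfy $\chi(G,c)\leq\frac{4\omega(G,c)+1}{3}$.
\end{thm}

Narayanan and Shende \cite{NS} also obtained the ratio $4/3$. In the other direction, the circuit of length 9 is hexagonal, and with constant weights it has $\chi_f=\frac98\omega$. McDiarmid and Reed asked whether this example is asymptotically the worst one. The question is now usually stated as a conjecture: \emph{there is a constant $C$ such that $\chi(G,c)\leq\frac98\omega(G,c)+C$ for every hexagonal graph and every weight.}

Much of the later work concerns triangle-free graphs. Havet \cite{Havet} showed that the vertices of a triangle-free hexagonal graph can be covered three times by seven stable sets. This gives $\chi_f(G)\leq 7/3$ and the asymptotic ratio $7/6$. Other proofs of this ratio are due to Sudeep and Vishwanathan \cite{SV} and to Sau, \v{S}parl and \v{Z}erovnik \cite{SSZ}. Witkowski and \v{Z}erovnik \cite{WZ} reached $9/8$ for a subclass, and Godin and Togni \cite{GT} gave computational evidence based on reducible configurations. We know of no improvement of either $7/6$ or $4/3$.

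Our first result determines the ratio for triangle-free graphs.

\begin{thm}\label{thm-tf}
Every triangle-free hexagonal graph $G$ and every $c\in\wght{G}$ satisfy
\[ \chi_f(G,c)\leq\tfrac98\,\omega(G,c). \]
\end{thm}

Our second result allows triangles. Note that $169/128<1.321$.

\begin{thm}\label{thm-gen}
Every hexagonal graph $G$ and every $c\in\wght{G}$ satisfy
\[ \chi_f(G,c)\leq\tfrac{169}{128}\,\omega(G,c). \]
If no vertex has weight larger than $\omega(G,c)/2$, then $\chi_f(G,c)\leq\frac54\,\omega(G,c)$.
\end{thm}

In the terminology of Gerke and McDiarmid \cite{GM}, these are bounds on the imperfection ratio. They can be rounded with an error which does not depend on the size of the graph.

\begin{cor}\label{cor-int}
Let $G$ be a hexagonal graph, $c\in\wght{G}$ and $\omega=\omega(G,c)$. Then $\chi(G,c)\leq\frac{169}{128}\omega+14\,\omega^{3/4}$. If $G$ is triangle-free, then $\chi(G,c)\leq\frac98\omega+14\,\omega^{3/4}$.
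\end{cor}

This settles the asymptotic question of McDiarmid and Reed for triangle-free graphs. It falls short of the full conjecture in two ways: the error term is not constant, and we do not obtain $9/8$ when there are triangles.

Our plan loosely resembles that of Benchetrit's work on the integer round-up property \cite{Ben}. He proved that cliques and odd holes determine $\chi(G,c)$ for h-perfect line-graphs and t-perfect claw-free graphs. His proof reduces the weights until a problem on edges is left. A ``concentration'' lemma, proved by switching colors on bi-colored components, then locates any obstruction on one odd ring.

Odd holes of the lattice have length at least 9, so the bound of theorem \ref{thm-tf} is immediate for h-perfect hexagonal graphs. However, hexagonal graphs may contain claws and need not be h-perfect, so the results of \cite{Ben} do not apply. We use a different concentration lemma, valid for all planar graphs. Each vertex shares one unit of charge among its edges. Whatever the sharing, a graph with $\chi_f>9/4$ has an odd circuit of charge less than 9. Most of our work goes into finding a sharing which leaves no such circuit.

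The concentration lemma combines color switching with the $T$-join theorem of Edmonds and Johnson \cite{EJ}. The use of $T$-joins to make a planar graph bipartite goes back to Hadlock \cite{Had}, and Faria, Klein and Stehl\'ik \cite{FKS} found large stable sets of fullerenes in this way. Our rounding step is the shifting technique of Baker \cite{Baker} and of Hochbaum and Maass \cite{HM}.

Section 2 collects the facts that we need on the lattice and on planar graphs. In Section 3, we prove theorem \ref{thm-tf} for unit weights. Section 4 deals with arbitrary weights and contains the proofs of theorems \ref{thm-tf} and \ref{thm-gen}. Corollary \ref{cor-int} is proved in Section 5, where we also discuss algorithms.

\section{Basic definitions and properties}
A \emph{circuit} is a connected 2-regular subgraph, and it is \emph{odd} when its length is odd. A \emph{hexagon} is the circuit formed by the six neighbors of a point of the lattice.

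The \emph{base color} of the point $a+b\zeta$ is $a-b \pmod 3$. This map is additive and sends $\zeta^h$ to $(-1)^h$. Hence it is a proper 3-coloring of the lattice.

Let $G$ be a triangle-free hexagonal graph. Two edges of $G$ at a common vertex form an angle of $120^\circ$ or $180^\circ$. A vertex is \emph{straight} if it has two edges at $180^\circ$, in which case it has no third edge. The other vertices are \emph{corners}, and they have degree at most 3. An edge is \emph{short} if both of its ends are corners, and \emph{long} otherwise.

We describe fractional colorings by random stable sets. The following is a restatement of the definition of $\chi_f$.

\begin{prop}\label{prop-random}
Let $S_1,\ldots,S_k$ be random stable sets of a graph $G$ and let $\lambda_1,\ldots,\lambda_k\geq0$. If $\sum_j\lambda_j\prob(v\in S_j)\geq c_v$ for every vertex $v$, then $\chi_f(G,c)\leq\sum_j\lambda_j$.
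\end{prop}

The only external result in our proofs says that planar graphs are \emph{weakly bipartite}. It is the planar dual of the description of the $T$-join polyhedron; see also \cite{GP} and \cite[Chapter 75]{Sch}.

\begin{thm}[Edmonds, Johnson \cite{EJ}]\label{thm-ej}
Let $G$ be a planar graph and let $y\in\mathbb{R}_+^{E(G)}$ satisfy $\sum_{e\in E(Z)}y_e\geq1$ for every odd circuit $Z$. Then there is a random set $F\subseteq E(G)$ such that $G-F$ is always bipartite and $\prob(e\in F)\leq y_e$ for every edge $e$.
\end{thm}

\section{Triangle-free hexagonal graphs}
This section proves the following statement.

\begin{thm}\label{thm-unw}
Every triangle-free hexagonal graph has a random stable set which contains each vertex with probability at least $4/9$.
\end{thm}

In part 3.1 we derive it from two lemmas, which are proved in parts 3.2 and 3.3.

\subsection{Reduction to a result on odd circuits}
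A \emph{sharing} of a graph $G$ assigns a number $z(v,e)\geq0$ to each vertex $v$ and each edge $e$ at $v$, so that $\sum_e z(v,e)=1$ for every non-isolated vertex $v$. The \emph{charge} of an edge $e=uv$ is $z(e)=z(u,e)+z(v,e)$. The charge of a circuit is the sum of the charges of its edges.

Here is the concentration lemma.

\begin{lem}\label{lem-conc}
Let $z$ be a sharing of a planar graph $G$ and let $k\geq1$. At least one of the following holds:
\begin{itemize}
\item[i)] some random stable set of $G$ contains each vertex with probability at least $\frac{k-1}{2k}$,
\item[ii)] some odd circuit of $G$ has charge less than $k$.
\end{itemize}
\end{lem}

Sharing evenly at every vertex is not good enough. A circuit of length 9 may have six vertices of degree 3, and its charge would then be 7.

\begin{lem}\label{lem-share}
Every triangle-free hexagonal graph has a sharing in which each odd circuit has charge at least 9.
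\end{lem}

\begin{proof}[Proof of theorem \ref{thm-unw}]
Hexagonal graphs are planar. Apply lemma \ref{lem-conc} with $k=9$ to the sharing of lemma \ref{lem-share}.
\end{proof}

\subsection{Proof of lemma \ref{lem-conc}}
\begin{proof}
Suppose that ii) fails. Let $F$ be the random set given by theorem \ref{thm-ej} for $y_e=z(e)/k$. For each edge $e=uv$ of $F$, mark one of its ends, choosing $u$ with probability $z(u,e)/z(e)$. Edges of charge zero belong to $F$ with probability zero and can be ignored. A vertex $v$ is marked with probability at most
\[ \sum_{e\ni v}\frac{z(e)}{k}\cdot\frac{z(v,e)}{z(e)}\leq\frac1k. \]

Color $G-F$ properly in red and blue. On each component, switch the two colors with probability $1/2$, independently of the marks. Let $S$ be the set of unmarked red vertices. Every edge has a blue end or a marked end, so $S$ is stable. Moreover, $\prob(v\in S)\geq\frac12(1-\frac1k)$ for every $v$.
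\end{proof}

\subsection{Proof of lemma \ref{lem-share}}
Let $G$ be a triangle-free hexagonal graph. A vertex with at least two short edges is of one of three kinds:
\begin{itemize}
\item a \emph{fork} has three short edges,
\item a \emph{spur} has two short edges and one long edge,
\item an \emph{elbow} has two short edges and no other edge.
\end{itemize}
For such a vertex $u$ and a short edge $e=uu'$, we define a number $t(u,e)$. It is $\frac13$ if $u$ is a fork and $\frac12$ if $u$ is an elbow.

Now let $u$ be a spur and $e'$ be its other short edge. If no short edge at $u'$ is parallel to $e'$, then $t(u,e)=0$. Otherwise, let $u'u''$ be the short edge parallel to $e'$ and put
\[ t(u,e)=\begin{cases}
\frac12 & \text{if $u'$ is not a fork,}\\
\frac13 & \text{if $u'$ is a fork and $u''$ does not have degree 2,}\\
\frac16 & \text{if $u'$ is a fork and $u''$ has degree 2.}
\end{cases} \]
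In these three cases $u'$ has at least two short edges, and
\begin{equation}\label{eq-dom}
t(u,e)\leq t(u',e).
\end{equation}
This is clear if $u'$ is a fork or an elbow. If $u'$ is a spur, then both sides equal $\frac12$.

We define the sharing $z$ by three rules:
\begin{itemize}
\item a spur $u$ with short edges $e,e'$ gives $t(u,e)$ to $e'$, gives $t(u,e')$ to $e$, and gives the rest to its long edge,
\item a vertex of degree 3 with exactly one short edge gives everything to that edge,
\item every other vertex shares evenly among its edges.
\end{itemize}
The \emph{payment} of a vertex to a circuit is what it gives to its two edges in the circuit. Thus the charge of a circuit is the sum of the payments of its vertices. The next proposition is read directly from the rules.

\begin{prop}\label{prop-pay}
Let $u$ be a vertex of a circuit, with edges $e$ and $f$ in that circuit.
\begin{itemize}
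\item[i)] If $u$ has degree 2, then it pays 1.
\item[ii)] If $e$ and $f$ are short, then $u$ pays $t(u,e)+t(u,f)$.
\item[iii)] If $e$ is short and $f$ is long, then $u$ pays $1-t(u,e)$ if it is a spur, and 1 otherwise.
\end{itemize}
\end{prop}

\begin{proof}[Proof of lemma \ref{lem-share}]
Suppose that some odd circuit has charge less than 9, and let $Z$ be a shortest one. Traverse $Z$ counterclockwise. For a vertex $v$ of $Z$, let $d_v$ and $d'_v$ be the unit vectors along which $Z$ enters and leaves $v$. A corner has \emph{sign} $+1$ if $d'_v=\zeta d_v$, and $-1$ if $d'_v=\zeta^{-1}d_v$. Since $Z$ is a simple polygon, the signs add up to 6.

Call $v$ \emph{even} or \emph{odd} according to the parity of $h$, where $d_v=\zeta^h$. The parity changes exactly after each corner, so there are as many even corners as odd ones. In particular, the number $s$ of straight vertices of $Z$ is odd. Taking base colors in $\sum_v d_v=0$ shows that the numbers of even and odd straight vertices are congruent modulo 3. If $s'$ is the smaller of these two numbers, then
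\begin{equation}\label{eq-straight}
s-2s'\geq3.
\end{equation}

A \emph{stretch} is a component of the graph obtained from $Z$ by deleting its straight vertices. It is a path of short edges, possibly reduced to one vertex. For a stretch $A$, let
\begin{itemize}
\item $\theta(A)$ be the sum of the signs of its vertices,
\item $p(A)$ be the sum of their payments,
\item $I(A)$ be the number of its \emph{inflections}, that is, edges which join two inner vertices of $A$ with opposite signs.
\end{itemize}
The charge of $Z$ is $s+\sum_A p(A)$.

\medskip
\noindent\emph{Step 1: inflections pay.} We claim that:
\begin{equation}\label{eq-basic}
\text{\emph{$p(A)\geq2+\tfrac23 I(A)$, unless $A$ is one vertex or two vertices of opposite signs.}}
\end{equation}
First, suppose that $A$ is an edge $e=uu'$ whose ends have the same sign. If $u$ is a spur, then the edge at $u'$ parallel to the other short edge of $u$ is a long edge of $Z$. Hence $t(u,e)=0$. So $u$ pays 1 in all cases, and by symmetry so does $u'$.

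Now suppose that $A$ has at least three vertices. By proposition \ref{prop-pay}, $p(A)-2$ is a sum of one term for each edge $e=uu'$ of $A$. This term is $t(u,e)+t(u',e)$ if $u$ and $u'$ are inner vertices. If $u$ is an end of $A$, it is $t(u',e)-t(u,e)$ when $u$ is a spur and $t(u',e)$ otherwise. All terms are non-negative by \eqref{eq-dom}.

Let $e=uu'$ be an inflection. The edges of $Z$ before and after $e$ are short and parallel. Hence $t(u,e)$ and $t(u',e)$ are at least $\frac13$, with one exception up to symmetry: $u$ is a spur, $u'$ is a fork, and the next vertex $u''$ of $A$ has degree 2. In that case the term of $e$ is $\frac12$. The term of $u'u''$ is then $\frac56$ if $u''$ is an inner vertex of $A$, and $\frac13$ if it is an end. Move $\frac16$ from $u'u''$ to $e$. As $u''$ is not a fork, the edge $u'u''$ is used in this way only once. Every inflection now has at least $\frac23$, which proves \eqref{eq-basic}.

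\medskip
\noindent\emph{Step 2: the shape of a stretch.} We have:
\begin{equation}\label{eq-four}
\text{\emph{no four consecutive vertices of a stretch have the same sign.}}
\end{equation}
Otherwise these four vertices, the vertex $u$ before them and the vertex $u'$ after them form a hexagon. Since $G$ is induced, $uu'$ is an edge of $G$. It is not in $Z$ because $Z$ is odd. All edges of the hexagon are short, so each of $u,u'$ is a fork or a spur.

Let $e=uv$ be the other edge of the hexagon at $u$. If $u$ is a fork, then $z(u,uu')=z(u,e)$. If $u$ is a spur, then $z(u,uu')=t(u,e)$, which is at most the payment of $v$ by \eqref{eq-dom}. The same holds at $u'$. Hence replacing the five other edges of the hexagon with $uu'$ does not increase the charge of $Z$. This gives a shorter odd circuit of charge less than 9, a contradiction.

Next, let $u_0,u_1,u_2,u_3$ be the first four vertices of a stretch, starting from either end. Then:
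\begin{equation}\label{eq-deg}
\text{\emph{if $u_0,u_1,u_2$ are positive, then $u_3$ has degree 2.}}
\end{equation}
Indeed, these four vertices and the straight neighbor of $u_0$ in $Z$ lie on a hexagon. The sixth point of this hexagon is not in $G$, since a straight vertex has no two edges at $120^\circ$. But it is one of the three possible neighbors of the corner $u_3$.

A \emph{run} of a stretch $A$ is a maximal sequence of consecutive inner vertices of the same sign. Let $k$ be the number of positive runs. If $k=0$, then $\theta(A)\leq2$. If $k\geq1$, delete the $k-1$ negative runs lying between two positive runs, and call the $k$ remaining paths the \emph{parts} of $A$.

By \eqref{eq-four}, a positive run lies in a maximal sequence of at most three consecutive positive vertices. On each side of this sequence, the rest of the part is either empty, or has at least one negative vertex and at most one positive vertex. So the signs in a part add up to at most 3, and for $k\geq1$:
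\begin{equation}\label{eq-runs}
\theta(A)\leq2k+1\qquad\text{and}\qquad I(A)\geq2k-2.
\end{equation}

\medskip
\noindent\emph{Step 3: stretches which turn at least four times.} We use two observations on a stretch $u_0,u_1,u_2,\ldots$ with at least three vertices, numbered from either end.
\begin{itemize}
\item[a)] The vertices $u_0$ and $u_1$ together pay at least $1+t(u_1,u_1u_2)$. This follows from proposition \ref{prop-pay} and \eqref{eq-dom}.
\item[b)] If $vw$ is an inflection and $w$ has degree 2, then $v$ pays at least $\frac12$. Indeed, either $v$ is a fork and pays $\frac23$, or $t(v,vw)=\frac12$.
\end{itemize}
We claim that:
\begin{equation}\label{eq-theta4}
\text{\emph{if $\theta(A)\geq4$, then $p(A)\geq4$.}}
\end{equation}
By \eqref{eq-basic}, we may assume that $I(A)\leq2$. By \eqref{eq-runs}, $A$ then has exactly three runs, the middle one being negative. At least one of its two parts has sum 3, and the other has sum at least 2. So, reading from a suitable end, the signs of $u_0,u_1,\ldots$ form one of the words
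\[ {+}{+}{+}{-}{-}{+}{+}{+},\qquad {+}{+}{+}{-}{+}{+}{+},\qquad {+}{+}{+}{-}{+}{+}{+}{-},\qquad {+}{+}{+}{-}{+}{+}. \]
In each case $u_3$ has degree 2 by \eqref{eq-deg}. By a) and b), the vertices $u_0,\ldots,u_3$ pay at least $1+\frac12+1$. It remains to show that the other vertices pay at least $\frac32$.

In the first three words, the last two vertices pay at least 1. In the first word $u_4$ pays 1 by \eqref{eq-deg}, and in the next two it pays at least $\frac12$ by b).

Consider the last word. If $u_4$ is not a fork, then $t(u_4,u_4u_3)=\frac12$ and we conclude by a). If $u_4$ is a fork, then it pays $\frac23$. The vertex $u_5$ pays 1 unless it is a spur. In that case its other short edge is parallel to $u_4u_3$, because $u_4$ and $u_5$ have the same sign. As $u_3$ has degree 2, we get $t(u_5,u_5u_4)=\frac16$, so $u_5$ pays $\frac56$. This proves \eqref{eq-theta4}.

\medskip
\noindent\emph{Step 4: some stretch turns at least six times.} Suppose that $\theta(A)\leq5$ for every stretch $A$. By \eqref{eq-basic} and \eqref{eq-theta4}, every stretch satisfies $p(A)\geq2\lfloor\theta(A)/2\rfloor$.

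If $\theta(A)$ is odd, then $A$ has an odd number of vertices, so the straight vertices before and after $A$ have different parities. Hence at most $2s'$ stretches have odd $\theta$. By \eqref{eq-straight}, the charge of $Z$ is at least
\[ s+\sum_A\theta(A)-2s'=s-2s'+6\geq9, \]
a contradiction.

\medskip
\noindent\emph{Step 5: the remaining circuit.} Let $A$ be a stretch with $\theta(A)\geq6$. By \eqref{eq-runs}, $I(A)\geq4$, and so $p(A)\geq\frac{14}{3}$. Recall that $s$ is odd and at least 3, and that $Z$ has charge less than 9. Using \eqref{eq-basic}, we obtain $s=3$, $I(A)\leq5$ and $p(B)<2$ for every other stretch $B$.

Now $s'=0$, so every stretch has an even number of vertices. By \eqref{eq-basic}, each stretch other than $A$ consists of two vertices of opposite signs. Therefore $\theta(A)=6$ and, after a rotation, $d_v=1$ at all three straight vertices.

We use the fact that $Z$ closes up. The sum of $\zeta^{-1}d_v+\zeta d'_v$ over all vertices of $Z$ is zero. The summand is $d_v$ at a straight vertex, $0$ at a positive corner and $d_v+d'_v$ at a negative corner. Say that a negative corner has \emph{type} $h\in\zset/6\zset$ if $d_v=\zeta^h$, and put $r_h=\zeta^h+\zeta^{h-1}$. Then:
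\begin{equation}\label{eq-close}
\text{\emph{the numbers $r_h$, taken over all negative corners of $Z$, add up to $-3$.}}
\end{equation}
Here $r_0$ and $r_1$ have real part $\frac32$, while $r_2=i\sqrt3$ and $r_5=-i\sqrt3$. The numbers $r_3$ and $r_4$ are non-real and conjugate, with real part $-\frac32$.

By \eqref{eq-runs}, $A$ has exactly three parts. Let $q_1,q_2,q_3\leq3$ be their sums of signs, in order, and let $n_1,n_2\geq1$ be the sizes of the negative runs between them. We have
\[ q_1+q_2+q_3=6+n_1+n_2. \]
So each $q_j$ is at least 2, and $n_1+n_2\leq3$.

Since $q_1\geq2$, the signs before the first positive run form one of the words ${+}$, ${-}$, ${+}{-}$ and ${+}{-}{-}$. Likewise, the signs after the last positive run form the reverse of one of these words. Hence every negative corner in a part of $A$ has type 0 or 1. The same is true in the other stretches. Call all these negative corners \emph{outer}.

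Suppose that $n_1+n_2=3$. Then $q_1=q_2=q_3=3$, and the three negative corners between the parts have types $3,2,4$ or $3,5,4$. They contribute $-3\pm i\sqrt3$ to \eqref{eq-close}. Comparing real parts shows that there is no outer corner, and then the imaginary parts do not agree.

Hence $n_1=n_2=1$. By \eqref{eq-close}, there is no outer corner and the two negative corners have types 3 and 4. The first has type $q_1\in\{2,3\}$, so $(q_1,q_2,q_3)=(3,2,3)$. The signs of $A$ are therefore
\[ {+}{+}{+}{-}{+}{+}{-}{+}{+}{+}. \]
Both negative vertices have degree 2 by \eqref{eq-deg}, so they pay 1 each. Their four neighbors pay at least $\frac12$ each by b). The first two and the last two vertices pay at least 2 in total by a). Thus $p(A)\geq6$ and $Z$ has charge at least 9. This final contradiction proves the lemma.
\end{proof}

\section{Arbitrary weights and triangles}
Throughout this section, $G$ is a hexagonal graph and $c\in\wght{G}$ is non-zero. Put $x_v=c_v/\omega(G,c)$, so that $x$ adds up to at most 1 on each clique. By proposition \ref{prop-random}, to prove that $\chi_f(G,c)\leq\rho\,\omega(G,c)$ it suffices to find random stable sets $S_j$ and coefficients $\lambda_j\geq0$ of sum $\rho$ such that
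\[ \sum_j\lambda_j\prob(v\in S_j)\geq x_v\qquad\text{for every vertex $v$.} \]

\subsection{Reduction of the weights by thresholds}
The proof of theorem \ref{thm-mr} uses the fact that the vertices with $x_v>1/3$ induce no triangle. We let the threshold depend on the base color and choose it at random. For $\tau=(\tau_0,\tau_1,\tau_2)$, let $U(\tau)$ be the set of vertices $v$ such that $x_v>\tau_j$, where $j$ is the base color of $v$.

\begin{lem}\label{lem-thr}
Suppose that $G$ is triangle-free or that $\tau_0+\tau_1+\tau_2\geq1$. Then $G$ has a random stable set $S(\tau)$ such that, for every $v\in U(\tau)$:
\begin{itemize}
\item[i)] $\prob(v\in S(\tau))\geq\frac49$,
\item[ii)] $\prob(v\in S(\tau))=1$ if $x_v\geq1-\min_j\tau_j$.
\end{itemize}
\end{lem}
\begin{proof}
A triangle has one vertex of each base color. So $U(\tau)$ induces a triangle-free hexagonal graph under either assumption. Take the random stable set of this graph given by theorem \ref{thm-unw}, and add to it all isolated vertices of this graph. If $x_v\geq1-\min_j\tau_j$, then every neighbor $u$ of $v$ has $x_u\leq\min_j\tau_j$ and lies outside $U(\tau)$. This gives ii).
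\end{proof}

\begin{proof}[Proof of theorem \ref{thm-tf}]
Choose $g$ uniformly in $[0,\frac12]$ and let $S=S(g,g,g)$. If $x_v\leq\frac12$, then $\prob(v\in S)\geq\frac49\cdot2x_v$. If $x_v>\frac12$, then
\[ \prob(v\in S)\geq\tfrac49+\tfrac59(2x_v-1)\geq\tfrac89x_v. \]
In both cases $\frac98\prob(v\in S)\geq x_v$.
\end{proof}

\subsection{Proof of theorem \ref{thm-gen}}
\begin{proof}
Put $a=\frac{11}{48}$. We define three random stable sets. Fix a vertex $v$, and write $[\![\alpha,\beta]\!]$ for the length of $[\alpha,\beta]\cap[0,x_v]$.

For the first set, choose a base color $j$ and a number $q\in[0,a]$, uniformly and independently. Let $S_1$ consist of the vertices $u$ of base color $j$ with $x_u>q$, together with all vertices $u$ with $x_u>1-q$. This set is stable because $x$ adds up to at most 1 on each edge. We have
\[ \tfrac{11}{16}\,\prob(v\in S_1)=[\![0,a]\!]+2\,[\![1-a,1]\!]. \]

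For the second set, choose $h$ uniformly in $[a,\frac13]$. Give the threshold $1-2h$ to a uniformly chosen base color and the threshold $h$ to the two others. Let $S_2$ be the set provided by lemma \ref{lem-thr}. The smallest threshold is $h$, so
\[ \prob(v\in S_2)\geq\tfrac49\Bigl(\tfrac23\,\prob(h<x_v)+\tfrac13\,\prob(1-2h<x_v)\Bigr)+\tfrac59\,\prob(1-h\leq x_v). \]
Since $\frac13-a=\frac5{48}$, this reads
\[ \tfrac{45}{128}\,\prob(v\in S_2)\geq[\![a,\tfrac13]\!]+\tfrac14\,[\![\tfrac13,\tfrac{13}{24}]\!]+\tfrac{15}{8}\,[\![\tfrac23,1-a]\!]. \]

For the third set, choose $g$ uniformly in $[\frac13,\frac12]$ and let $S_3=S(g,g,g)$. In the same way,
\[ \tfrac{9}{32}\,\prob(v\in S_3)\geq\tfrac34\,[\![\tfrac13,\tfrac12]\!]+\tfrac{15}{16}\,[\![\tfrac12,\tfrac23]\!]. \]

Let $f(x_v)$ be the sum of these three bounds. The function $f$ is continuous and piecewise linear, with $f(0)=0$ and the following slopes:
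\[
\begin{array}{c|ccccc}
\text{interval} & [0,\frac12] & [\frac12,\frac{13}{24}] & [\frac{13}{24},\frac23] & [\frac23,\frac{37}{48}] & [\frac{37}{48},1]\\[3pt]
\hline
\rule{0pt}{12pt}\text{slope} & 1 & \frac{19}{16} & \frac{15}{16} & \frac{15}{8} & 2
\end{array}
\]
So $f(x)-x$ decreases only on $[\frac{13}{24},\frac23]$. As $f(\frac23)=\frac12+\frac{19}{384}+\frac{45}{384}=\frac23$, we have $f(x)\geq x$ on $[0,1]$. The first statement follows, because $\frac{11}{16}+\frac{45}{128}+\frac{9}{32}=\frac{169}{128}$.

Now suppose that $x_u\leq\frac12$ for every vertex $u$. Choose $\xi$ uniformly in $[0,1]$ and write $\{\cdot\}$ for the fractional part. The three numbers
\[ \xi_0=\xi,\qquad \xi_1=\{\xi+\tfrac12\},\qquad \xi_2=1-\{2\xi\} \]
are each uniform in $[0,1]$, and their sum is $\frac32$ with probability 1. So the thresholds $\tau_j=\frac16+\frac13\xi_j$ are uniform in $[\frac16,\frac12]$ and add up to 1. Lemma \ref{lem-thr} gives
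\[ \tfrac34\,\prob(v\in S(\tau))\geq[\![\tfrac16,\tfrac12]\!]\geq x_v-\tfrac16. \]
A uniformly chosen base color class, taken with coefficient $\frac12$, supplies the missing $\frac16$. The coefficients add up to $\frac54$.
\end{proof}

\section{Rounding and algorithmic remarks}
It remains to pass from fractional colorings to colorings.

\begin{prop}\label{prop-round}
Let $G$ be a hexagonal graph, $c\in\wght{G}$ and $m\geq2$ be an integer. Then
\[ \chi(G,c)\leq\chi_f(G,c)+\frac{6\,\omega(G,c)}{m}+m^3. \]
\end{prop}
\begin{proof}
For $0\leq j<m$, let $G_j$ be obtained from $G$ by deleting the points $a+b\zeta$ such that $a$ or $b$ is congruent to $j$ modulo $m$. Each component of $G_j$ has at most $(m-1)^2$ vertices, and each vertex of $G$ lies in at least $m-2$ of the graphs $G_j$.

Put $c'_v=\lfloor c_v/m\rfloor$. On each component of $G_j$, take a basic optimal solution of the linear program defining $\chi_f$ for the weight $c'$. Its value is at most $\chi_f(G,c)/m$, and it has at most $(m-1)^2$ non-zero coordinates. Round them up. Different components can use the same colors, so
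\[ \chi(G_j,c')\leq\frac{\chi_f(G,c)}{m}+(m-1)^2. \]

These $m$ colorings together cover each vertex $v$ at least $(m-2)c'_v$ times. So $v$ lacks at most $2\omega(G,c)/m+m-2$ colors, and we supply them with copies of the three base color classes. The bound follows from $m(m-1)^2+3(m-2)\leq m^3$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor-int}]
We may assume that $\omega\geq1$. Take $m=\lfloor\omega^{1/4}\rfloor+1$ in proposition \ref{prop-round}. Since $\omega^{1/4}\leq m\leq2\omega^{1/4}$, we have $6\omega/m+m^3\leq14\,\omega^{3/4}$. Now apply theorems \ref{thm-tf} and \ref{thm-gen}.
\end{proof}

For fixed $m$, the proof of proposition \ref{prop-round} solves $O(|V(G)|)$ linear programs of bounded dimension. It does not need to compute the random sets of Sections 3 and 4, which serve only to bound the optimal values. Representing a coloring by its stable sets and their multiplicities, we obtain:

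\begin{cor}
For every $\varepsilon>0$, there are a constant $C_\varepsilon$ and a polynomial-time algorithm with the following property. Given a hexagonal graph $G$ with its position in the lattice, and a weight $c\in\wght{G}$, it finds a coloring of $(G,c)$ with at most $(\frac{169}{128}+\varepsilon)\,\omega(G,c)+C_\varepsilon$ colors. If $G$ is triangle-free, it uses at most $(\frac98+\varepsilon)\,\omega(G,c)+C_\varepsilon$ colors.
\end{cor}

Theorem \ref{thm-ej} gives no uniform bound on the denominators of the probabilities involved. This is why our argument does not yield a constant error term in corollary \ref{cor-int}, nor nine stable sets covering every vertex of a triangle-free hexagonal graph four times.

\end{document}
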